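\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Rational Solutions of First-Order Algebraic\\ Difference Equations Have Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a nonzero polynomial in three variables over an algebraically closed field of characteristic zero. We prove that the rational solutions of $F(x,f(x),f(x+1))=0$ have bounded degree, and that they can all be computed when $F$ has algebraic coefficients. If there are finitely many, their number is bounded in terms of the degree of $F$ alone. The same holds for $q$-difference equations when $q$ is not a root of unity.

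\smallskip\noindent
\textbf{Keywords:} algebraic difference equation, rational solution, degree bound.\\
\textbf{MSC classes:} 12H10, 39A13, 14H05, 68W30.
\end{abstract}

\section{Introduction}

A theorem of Eremenko \cite{Er} asserts that the rational solutions of a first-order algebraic \emph{differential} equation have bounded degree. For a \emph{difference} equation $F(x,f(x),f(x+1))=0$, the corresponding statement is known in several special cases. Linear and Riccati equations are solved by the algorithms of Abramov \cite{Ab} and Petkov\v{s}ek \cite{Pe}. For $f(x+1)=R(x,f(x))$, where $R$ has degree at least two in its second argument, Ingram \cite{In} bounded both the degree and the number of the solutions. For \emph{autonomous} equations, Feng, Gao and Huang \cite{FGH} gave an algorithm which takes a degree bound as input. Vo and Zhang supplied that bound, and recorded the existence of a bound for non-autonomous equations as an open problem (see \cite[Sec.~2]{VZ}).

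We solve this problem for every $F$, with a computable bound, and for every automorphism of infinite order in place of the shift. The difficult case is that of a rational curve $F=0$ whose two projections have the same degree, since comparing the degrees of the two sides then gives no information. We treat it by passing to the curves which carry the tuples $(f(x),\ldots,f(x+n))$. The degrees of the maps between consecutive curves stabilize, as in Cohn's theory of the limit degree \cite{Co}. If the genus remains zero, a ramification count of the kind used by Pakovich \cite{Pa} shows that the equation comes from a Riccati equation or from isogenies of elliptic curves. In the last case, we show that the solutions are constant in a suitable coordinate.

\section{The Main Results}

Throughout, $k$ is an algebraically closed field of characteristic zero, $K=k(x)$, and $\sigma$ is a $k$-automorphism of $K$ of infinite order. We extend $\sigma$ to an algebraic closure $\Kb$. If $k(C)\subset\Kb$ is the function field of a finite cover $C$ of the $x$-line, the \emph{height} of $u\in\PP^n(k(C))$ is
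\[
h(u)=\frac{1}{[k(C):K]}\sum_{c\in C}\max_i\,(-\ord_c u_i).
\]
The height of a polynomial or of a rational map is that of its vector of coefficients. On $\PP^1(K)$ the height is the degree, and it is invariant under $\sigma$.

\begin{theorem}\label{thm:main}
Let $F\in k[x,y,z]$ be nonzero. Then the solutions $f\in k(x)$ of
\begin{equation}\label{eq:main}
F(x,f,\sigma f)=0
\end{equation}
have bounded degree. If $k=\Qb$, there is an algorithm which computes a bound from $F$ and $\sigma$.
\end{theorem}

\begin{proof}
After a change of coordinate, we have $\sigma x=x+1$, or $\sigma x=qx$ where $q$ is not a root of unity. Hence every finite $\sigma$-stable subset of $\PP^1(k)$ lies in $\{0,\infty\}$. Also, an element $f\in K$ fixed by a positive power of $\sigma$ lies in $k$; otherwise the finite extension $K/k(f)$ would have infinitely many automorphisms.

By a \emph{curve} we mean a smooth, projective, geometrically integral curve over $K$. Applying $\sigma$ to the coefficients of a curve $X$, a morphism $a$ or a point $P$ gives $X^\sigma$, $a^\sigma$, $P^\sigma$. A subset of $X(K)$ is \emph{bounded} if $h\circ w$ is bounded on it for some $w\in\Kb(X)\setminus\Kb$. By Lemma~\ref{lem:height} below, this then holds for every $w$. In particular, finite unions of bounded sets are bounded, and so are their images under finite morphisms.

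A \emph{correspondence} $(X,Z,a,b)$ consists of two curves and two finite $K$-morphisms $a:Z\to X$, $b:Z\to X^\sigma$. Its \emph{solutions} are the points $P\in Z(K)$ such that
\[
b(P)=a(P)^\sigma .
\]
Consider an irreducible factor of $F$ in $K[y,z]$. If it does not involve both $y$ and $z$, it contributes finitely many solutions of \eqref{eq:main}. The same holds if it is not absolutely irreducible, since its $K$-points are then singular. Any other factor defines a correspondence with $X=\PP^1$, where $Z$ is the smooth projective model of its zero locus, $a=y$ and $b=z$. We call these the \emph{initial} correspondences. All but finitely many solutions of \eqref{eq:main} have the form $a(P)$, where $P$ solves an initial correspondence.

Given any correspondence $(X,Z,a,b)$, form the fibre product
\[
W=Z\times_{X^\sigma}Z^\sigma
\]
of $b$ and $a^\sigma$. It is finite, flat and generically \'etale over both factors, hence reduced. The normalization $Z'$ of a geometrically integral component of $W$, with its two projections, gives a correspondence $(Z,Z',a',b')$ that we call a \emph{successor} of $(X,Z,a,b)$. We have $\deg a'\le\deg a$, and equality holds only if $W$ is geometrically integral.

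The map $a'$ sends solutions to solutions. Conversely, a solution $P$ gives the point $(P,P^\sigma)\in W(K)$. If this point is smooth, it lies on a geometrically integral component and solves the corresponding successor. Thus, all but finitely many solutions of a correspondence come from its successors.

A \emph{Euclidean weight} on a curve $X$ of genus $0$ is a $\Gal(\Kb/K)$-invariant function $\nu:X(\Kb)\to\mathbb{Z}_{>0}$ such that
\[
\sum_p\Big(1-\frac1{\nu(p)}\Big)=2 .
\]
Its \emph{support} is the set where $\nu>1$. The values of $\nu$ on that set are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. We define a weight on $X^\sigma$ by $\nu^\sigma(p^\sigma)=\nu(p)$. Denoting genera by $g$ and ramification indices by $e$, we say that $(X,Z,a,b)$ is \emph{terminal} in each of the following cases:
\begin{itemize}
\item[(A)] $g(Z)\ge2$.
\item[(B)] $g(X)=g(Z)=1$.
\item[(C)] $g(Z)=0$ and $\deg a\ne\deg b$.
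\item[(D)] $g(Z)=0$ and $\deg a=\deg b=1$.
\item[(E)] $g(Z)=0$, and there are Euclidean weights $\nu$ on $X$ and $\mu$ on $Z$ such that
\[
\nu(a(P))=e_a(P)\,\mu(P),\qquad \nu^\sigma(b(P))=e_b(P)\,\mu(P)\qquad\text{for all }P\in Z(\Kb).
\]
\end{itemize}

\begin{lemma}\label{lem:chain}
Every infinite sequence of correspondences, each a successor of the preceding one, contains a terminal correspondence.
\end{lemma}

\begin{proof}
Write the sequence as $(X_n,X_{n+1},a_n,b_n)$, $n\ge0$, and assume that no term is of type (A)--(D). The genera of the $X_n$ are nondecreasing, so they all vanish. The degrees of the $a_n$ are nonincreasing. After discarding finitely many terms, we may thus assume that $\deg a_n=\deg b_n=d\ge2$ for all $n$. We will show that the first term is then of type (E).

For integers $i\le j$, put $X_{[i,j]}=X_{j-i}^{\sigma^i}$. The twists of the $a_n$ and $b_n$ give maps of degree $d$,
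\[
X_{[i,j+1]}\longrightarrow X_{[i,j]}\longleftarrow X_{[i-1,j]},
\]
whose fibre product has normalization $X_{[i-1,j+1]}$. So we have compatible maps $X_J\to X_I$ for all intervals $I\subseteq J$, and we may view the fields $L_I=\Kb(X_I)$ as subfields of one algebraically closed field. By induction, $L_{[i,j]}$ is generated by the $L_{[l,l+1]}$, $i\le l<j$, whenever $i<j$. Writing $X=X_0$ and $L=L_{[0,0]}$, we obtain
\begin{equation}\label{eq:disjoint}
L_{[-m,n]}=L_{[-m,0]}\,L_{[0,n]},\qquad [L_{[-m,n]}:L]=d^{\,m+n}.
\end{equation}
Hence $X_{[-m,n]}$ is the normalization of the whole fibre product $X_{[-m,0]}\times_XX_{[0,n]}$.

For $p\in X_I(\Kb)$, let $\nu_I(p)$ be the least common multiple of the ramification indices above $p$ of all the maps $X_J\to X_I$; we put $\nu_I(p)=\infty$ if these are unbounded. We claim that \emph{each $\nu_I$ is a Euclidean weight}. Galois invariance is clear. By twisting and discarding terms, it suffices to treat $I=[0,0]$.

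Let $\nu^+_n(p)$ and $\nu^-_m(p)$ be the least common multiples of the ramification indices above $p$ of $X_{[0,n]}\to X$ and $X_{[-m,0]}\to X$ respectively. These sequences are nondecreasing; denote their limits by $\nu^\pm(p)\in\mathbb{Z}_{>0}\cup\{\infty\}$.

Fix $n$, and call a point $p'\in X_{[-m,0]}$ above $p$ \emph{bad} if its ramification index $e'$ is not divisible by $\nu_n^+(p)$. In that case, some $p''\in X_{[0,n]}$ above $p$ has an index $e''$ which does not divide $e'$. There is a point of $X_{[-m,n]}$ above $(p',p'')$. Its index over $p$ is divisible by $e''$, so it is ramified over $p'$. As $X_{[-m,n]}\to X_{[-m,0]}$ is a map of degree $d^n$ between curves of genus $0$, there are at most $2d^n$ bad points, independently of $m$. Above any $p$, at most $d^m/\nu_n^+(p)$ points are not bad. So the Riemann--Hurwitz formula for $X_{[-m,0]}\to X$ yields
\[
2d^m-2\ \ge\ d^m\sum_p\Big(1-\frac1{\nu_n^+(p)}\Big)-2d^n .
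\]
Letting $m$ and then $n$ tend to infinity, we get
\begin{equation}\label{eq:sum}
\sum_p\Big(1-\frac1{\nu^+(p)}\Big)\le2 .
\end{equation}
If $\nu^-(p)$ is finite, the number of points of $X_{[-m,0]}$ above $p$ tends to infinity with $m$, and one of them is not bad. Thus $\nu_n^+(p)$ divides $\nu^-(p)$ for all $n$. The same argument applies with the signs exchanged. Therefore $\nu^+=\nu^-$; we denote this function by $\nu$. By \eqref{eq:disjoint} and Abhyankar's lemma, $\nu=\nu_{[0,0]}$.

Suppose that $\nu$ takes the value $\infty$. By \eqref{eq:sum}, either $\nu>1$ at no more than two points, or its values other than $1$ are $(2,2,\infty)$. Let $L'=L$ in the first case. In the second, let $L'$ be the quadratic extension of $L$ ramified at the two points of weight $2$. By Abhyankar's lemma, we may write $L'=\Kb(t)$ so that $L'L_{[0,n]}$ and $L'L_{[-n,0]}$ are unramified over $L'$ outside $t=0,\infty$. Their degrees over $L'$ divide $d^n$, and hence both lie in $\Kb(t^{1/d^n})$. Then \eqref{eq:disjoint} gives $d^{2n}\le2d^n$, which is false for $n=2$.

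So $\nu$ is finite, and $\nu=\nu_n^+$ for large $n$. The Galois closure of $L_{[0,n]}/L$ then has ramification index $\nu(p)$ above each $p$. If $N_n\ge d^n$ is its degree and $g_n$ its genus, we have
\[
0\ \le\ N_n\Big(2-\sum_p\Big(1-\frac1{\nu(p)}\Big)\Big)=2-2g_n\ \le\ 2 .
\]
Since $N_n\to\infty$, equality holds in \eqref{eq:sum}. This proves the claim.

Now put $\mu=\nu_{[0,1]}$, and $\mu'(P)=\nu(a_0(P))/e_{a_0}(P)$ for $P\in X_1(\Kb)$. Ramification indices are multiplicative in towers, so $\mu\le\mu'$. By the Riemann--Hurwitz formula,
\[
\sum_P\Big(1-\frac1{\mu'(P)}\Big)=d\sum_p\Big(1-\frac1{\nu(p)}\Big)-(2d-2)=2 .
\]
As $\mu$ is Euclidean, it follows that $\mu=\mu'$. The same reasoning applies to $b_0:X_{[0,1]}\to X_{[1,1]}$, and $\nu_{[1,1]}=\nu^\sigma$. Thus $(X_0,X_1,a_0,b_0)$ is of type (E).
\end{proof}

\begin{lemma}\label{lem:AD}
The solutions of a correspondence of type {\rm(A)}, {\rm(B)}, {\rm(C)} or {\rm(D)} form a bounded set.
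\end{lemma}

\begin{proof}
(A) Here $Z(K)$ is bounded, by the Mordell conjecture over function fields. We need an explicit bound, and recall how to obtain one from the logarithmic Miyaoka--Yau inequality (compare \cite{Ta}). That inequality states that $(K_S+\Delta)^2\le3(c_2(S)-\chi(\Delta))$ whenever $\Delta$ is a simple normal crossing divisor on a smooth projective surface $S$ and $K_S+\Delta$ is nef and big; here $\chi$ is the topological Euler characteristic (see \cite{Sa,Mi}).

Let $S\to\PP^1_k$ be the relatively minimal regular model of $Z$, let $\Gamma$ be the class of a fibre, and put $g=g(Z)$. The divisor $K_S$ has nonnegative degree on the components of the fibres. By the cone theorem, each $K_S$-negative extremal ray is spanned by an irreducible curve of $K_S$-degree at least $-3$. Such a curve is horizontal, so $H=K_S+4\Gamma$ is nef.

Let $\bar P$ be the section defined by $P\in Z(K)$, and let $\Delta$ be the sum of $\bar P$ and four smooth fibres. By adjunction, $(H+\bar P)\cdot\bar P=2$. Hence $K_S+\Delta\sim H+\bar P$ is nef, and
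\[
(K_S+\Delta)^2=H^2+H\cdot\bar P+2>0 .
\]
Since $\chi(\Delta)=6-8g$, we obtain $K_S\cdot\bar P\le3c_2(S)+24g$. For some $r$, there are $s_0,s_1\in H^0(S,K_S+r\Gamma)$ without common zero on the generic fibre. Then $w=s_1/s_0$ is nonconstant on $Z$, and
\[
h(w(P))\le3c_2(S)+24g+r .
\]

(B) Let $J$ be the Jacobian of $X$. The maps $a$ and $b$ show that $J$ and $J^\sigma$ are isogenous over $K$, so they have the same places of bad reduction \cite{ST}. These places form a finite $\sigma$-stable set, and hence $J$ extends to an elliptic curve over $\mathbb{G}_m$. Its $3$-torsion splits over some field $K'=k(x^{1/n})$. We obtain a morphism from $\mathbb{G}_m$ to the fine moduli space $Y(3)$, each component of which is $\PP^1$ minus four points. This morphism is constant. Thus $J_{K'}\cong E_{K'}$ for some elliptic curve $E$ over $k$, and $E(K')=E(k)$ because $K'$ is rational.

All automorphisms of the algebraic group $E_{\Kb}$ are defined over $k$. So every group isomorphism $J_{\Kb}\to E_{\Kb}$ sends $J(K)$ into $E(k)$. Choose an isomorphism of curves $\iota:X_{\Kb}\to E_{\Kb}$, a nonzero effective $K$-rational divisor $p_1+\cdots+p_r$ on $X$, and a nonconstant $\wp\in k(E)$. Then the nonconstant function
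\[
w(p)=\wp\big(r\,\iota(p)-\iota(p_1)-\cdots-\iota(p_r)\big)
\]
maps $X(K)$ to $\PP^1(k)$. Hence $w\circ a$ has height $0$ at every solution.

(C) By Tsen's theorem, we may identify $X$ and $Z$ with $\PP^1_K$. A solution $t$ satisfies $h(a(t))=h(b(t))$. By Lemma~\ref{lem:height}, this gives
\[
h(t)\le2\deg(a)\,h(a)+2\deg(b)\,h(b).
\]

(D) We may assume that $X=Z=\PP^1_K$ and that $a$ is the identity. The solutions are those of the Riccati equation $\sigma t=b(t)$, where $b\in\PGL_2(K)$. If there are at least three, we move three of them to $0,1,\infty$ by an element of $\PGL_2(K)$. The equation becomes $\sigma t=t$. So either there are at most two solutions, or they form the set $\PP^1(k)$ in some coordinate.
\end{proof}

\begin{lemma}\label{lem:E}
Let $(X,Z,a,b)$ be of type {\rm(E)}, and let $\phi:X_{\Kb}\to\PP^1_{\Kb}$ be an isomorphism which sends three points of the support of $\nu$ to $0,1,\infty$. Then $\phi(a(P))\in\PP^1(k)$ for every solution $P$. In particular, the solutions form a bounded set.
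\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the supports of $\nu$ and $\mu$. We first check that $\phi(D)\subset\PP^1(k)$. Only the case $(2,2,2,2)$ needs an argument. Let $E\to X_{\Kb}$ be the double cover branched at $D$. Its invariant $j$ lies in $K$, since $D$ is Galois stable. The normalized pull-backs of $E$ by $a$, and of $E^\sigma$ by $b$, are both the double cover of $Z_{\Kb}$ branched at $D'$. Thus $E$ is isogenous to $E^\sigma$, and hence to every $E^{\sigma^n}$. So each $\sigma^nj$ is a root of some modular polynomial $\Phi_N(j,Y)$.

If $j\notin k$, then $\Phi_N(j,Y)$ is irreducible over $k(j)$, of degree at least $N$ (see \cite[Chap.~5]{La}). It can have a root in $K$ only if $N\le[K:k(j)]$. Then $j$ has a finite orbit under $\sigma$, a contradiction. Therefore $j\in k$, and the cross-ratio of $D$ lies in $k$ as well.

The covers $\phi\circ a$ and $\phi^\sigma\circ b$ of $\PP^1_{\Kb}$ are thus branched only over points of $\PP^1(k)$. Any such cover comes from a cover defined over $k$ (see \cite[Exp.~XIII]{SGA}). So there are isomorphisms $\psi,\psi':Z_{\Kb}\to\PP^1_{\Kb}$ and rational maps $A,B$ with coefficients in $k$ such that
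\[
\phi\circ a=A\circ\psi,\qquad \phi^\sigma\circ b=B\circ\psi'.
\]
Both $\psi$ and $\psi'$ send $D'$ into $\PP^1(k)$, and $D'$ has at least three points. Hence they differ by an element of $\PGL_2(k)$, and we may assume that $\psi'=\psi$.

By an $r$-\emph{differential} we mean a nonzero rational section of the $r$th power of the canonical bundle. If $\xi$ is one, and $\pi$ is a finite map of smooth curves over $k$, then
\begin{equation}\label{eq:ord}
\ord_c(\pi^*\xi)+r=e_\pi(c)\,\big(\ord_{\pi(c)}\xi+r\big).
\end{equation}
The divisor $-\sum_{p\in D}12\,(1-1/\nu(p))\,[\phi(p)]$ has integer coefficients and degree $-24$. So it is the divisor of a $12$-differential $\eta$ on $\PP^1_k$. By \eqref{eq:ord} and the definition of type (E), $A^*\eta$ and $B^*\eta$ have the same divisor. Thus $B^*\eta=\lambda A^*\eta$ for some $\lambda\in k^*$.

Let $P$ be a solution, and put $t=\psi(P)$ and $u=\phi(a(P))$. Then $u=A(t)$ and $\sigma u=B(t)$. Suppose that $u\notin\PP^1(k)$. Then $\theta=u^*\eta$ is a nonzero element of $\Omega_{\Kb/k}^{\otimes12}$, and
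\[
\sigma\theta=t^*B^*\eta=\lambda\theta .
\]
Let $\tau\in\Gal(\Kb/K)$. As $a(P)$ is a $K$-point, we have $\tau u=\gamma(u)$, where $\gamma=\phi^\tau\circ\phi^{-1}$. This M\"obius transformation permutes $\phi(D)$ and preserves the weights. So $\gamma\in\PGL_2(k)$, $\gamma^{24}=1$, and $\gamma$ multiplies $\eta$ by a $24$th root of unity. It follows that $\Theta=\theta^{24}$ is an $r$-differential on the $x$-line, where $r=288$.

All the orders of $\eta$ exceed $-12$. Apply \eqref{eq:ord} to $u$, and to the cover of the $x$-line on which $u$ is defined: this shows that all the orders of $\Theta$ exceed $-r$. Since $\sigma\Theta=\lambda^{24}\Theta$, the divisor of $\Theta$ is supported in $\{0,\infty\}$. So its degree exceeds $-2r$, whereas every $r$-differential on $\PP^1$ has degree $-2r$. This contradiction proves the lemma.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Build a forest whose roots are the initial correspondences, by attaching to each nonterminal vertex all its successors. Each vertex has finitely many successors, and there is no infinite branch by Lemma~\ref{lem:chain}. So the forest is finite, by K\"onig's lemma. All but finitely many solutions of \eqref{eq:main} are images of solutions of its terminal vertices. By Lemmas~\ref{lem:AD} and~\ref{lem:E}, they have bounded degree.

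It remains to compute a bound when $k=\Qb$. Factorizations, normalizations, singular points, genera and ramification indices are computable over $\Qb(x)$. So we can compute successors, together with the finitely many solutions that may be lost at each step, and we can recognize types (A)--(D). We can also check whether a given pair $(\nu,\mu)$ satisfies (E), and enumerate all candidate pairs. At stage $n$, build the forest to depth $n$, try the first $n$ candidates at each vertex, and cut each branch at the first vertex recognized as terminal. Stop when no uncut branch reaches depth $n$. This happens eventually, by the finiteness just proved.

At a vertex of type (A), (B), (C) or (E), the proofs above give an explicit bound for the height of an explicit function. They use auxiliary objects: the model $S$ and the sections $s_0,s_1$; the curve $E$ and the isomorphism $\iota$; coordinates on curves of genus $0$. These exist, and their defining properties can be checked by elimination, so they can be found by enumeration. Lemma~\ref{lem:height} then turns each bound into a bound for the degrees of the corresponding solutions of \eqref{eq:main}.

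At a vertex of type (D), one of $0,1,\infty,x$ is not a solution, and we move it to $\infty$. Then $b(t)=(\alpha t+\beta)/(t+\delta)$ with $\beta\ne\alpha\delta$, and the equation for $u=t+\delta$ reads
\[
u\,\sigma u=(\alpha+\sigma\delta)\,u+\beta-\alpha\delta .
\]
Its solutions in $K$ are the ratios $\sigma v/v$, where $v$ is a hypergeometric or $q$-hypergeometric solution of $\sigma^2v=(\alpha+\sigma\delta)\,\sigma v+(\beta-\alpha\delta)\,v$. The algorithms of \cite{Pe} and \cite{APP} compute finitely many pairs $(\rho,V)$, where $\rho\in K^*$ and $V$ is a finite-dimensional space of polynomials, such that these ratios are exactly the $\rho\,\sigma(v_0)/v_0$ with $0\ne v_0\in V$. (The second algorithm has to solve equations $q^n=c$ for $n$; over $\Qb$ this is done by comparing Weil heights.) This gives a computable bound in the last case too.
\end{proof}

\begin{lemma}\label{lem:height}
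{\rm(i)} Let $X$ be a curve and $u,v\in\Kb(X)$, with $u\notin\Kb$. Let $G\in\Kb[U,V]$ be irreducible with $G(u,v)=0$. Then $h(v(P))\le\deg_U(G)\,h(u(P))+h(G)$ for all $P\in X(\Kb)$.

{\rm(ii)} If $a:\PP^1_K\to\PP^1_K$ has degree $d\ge1$, then $|h(a(t))-d\,h(t)|\le2d\,h(a)$ for all $t\in\PP^1(K)$.
\end{lemma}

\begin{proof}
Both facts are standard. For (i), view $G$ as a bihomogeneous form. It is irreducible and involves $V$, so $G(u(P),\cdot)$ is a nonzero binary form, of height at most $\deg_U(G)\,h(u(P))+h(G)$. By Gauss's lemma, that height is the sum of the heights of the roots, one of which is $v(P)$.

For (ii), write $a=[a_0:a_1]$ with coprime forms $a_0,a_1$ in $T_0,T_1$. The inequality $h(a(t))\le d\,h(t)+h(a)$ is immediate. We also have identities
\[
\mathrm{Res}(a_0,a_1)\,T_i^{2d-1}=G_{i0}a_0+G_{i1}a_1\qquad(i=0,1),
\]
where each $G_{il}$ has degree $d-1$ in $T_0,T_1$ and degree $2d-1$ in the coefficients of $a$. By the product formula, they give $d\,h(t)\le h(a(t))+(2d-1)h(a)$.
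\end{proof}

\begin{remark}\label{rem:structure}
The solutions of \eqref{eq:main} of a given degree form a closed subset of the variety of rational functions of that degree. When $k=\Qb$, Theorem~\ref{thm:main} therefore yields equations for the set of all solutions.

\emph{This set is a finite union of points and curves.} Indeed, let $V$ be an irreducible component, consisting of functions of degree $n$, and let $f\in k(V)(x)$ be its generic member. Let $\sigma$ act trivially on $k(V)$. A rational function of degree $n$ is determined by its values at the $2n+1$ points $x,\sigma x,\ldots,\sigma^{2n}x$. Hence
\[
k(V)(x)=K(f,\sigma f,\ldots,\sigma^{2n}f).
\]
By \eqref{eq:main}, this field has transcendence degree at most $1$ over $K$, so $\dim V\le1$. In particular, \eqref{eq:main} has a solution in $k(x,c)\setminus k(x)$, where $c$ is a new constant, if and only if one of these components is a rational curve. This decides the existence of a strong rational general solution, which is the main problem considered in \cite{VZ}.

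If $\dim V=1$, then $k(V)(x)$ has the same finite degree over $K(f)$ and over $K(\sigma f)$. Thus, \emph{if $F$ is irreducible and $\deg_yF\ne\deg_zF$, there are only finitely many solutions} (compare \cite[Sec.~2]{VZ}).
\end{remark}

\begin{remark}
The bound in Theorem~\ref{thm:main} cannot depend only on the degree of $F$: the equation $x\,f(x+1)=(x+n)f(x)$ has the solution $x(x+1)\cdots(x+n-1)$. Eliminating $n$, we see that all these polynomials satisfy
\[
(x+1)\,f(x)\,\big(f(x+2)-f(x+1)\big)=x\,f(x+1)\,\big(f(x+1)-f(x)\big).
\]
So \emph{the theorem fails in order two}. It also fails when $\sigma$ has finite order, as the equation $\sigma f=f$ shows.

Type (E) cannot be omitted from Lemma~\ref{lem:chain}. Let $E$ have complex multiplication by $\mathbb{Z}[i]$, and let $a,b$ be the maps of degree $5$ induced on $E/\{\pm1\}$ by $2+i$ and $2-i$. They commute, and $(a,b)$ is birational onto their fibre product. So this correspondence is its own unique successor.
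\end{remark}

Although the degrees of the solutions are not bounded uniformly, their number is. We deduce this by applying the construction above at a generic point and using noetherian induction, a standard device (used for instance in \cite{BR}). The result extends the uniform finiteness theorem of \cite{In} to all first-order equations.

\begin{corollary}
For each $n$ there is an integer $M(n)$, independent of $k$ and $\sigma$, with the following property. If $F\ne0$ has total degree at most $n$, then \eqref{eq:main} has either infinitely many solutions in $k(x)$, or at most $M(n)$. The latter holds whenever $F$ is irreducible and $\deg_yF\ne\deg_zF$.
\end{corollary}

\begin{proof}
The pairs $(F,\sigma)$, with $F$ taken up to a scalar, are points of a variety $\PP^m\times\PGL_2$ over $\Qb$. Let $T$ be an irreducible closed subvariety. By noetherian induction, it suffices to find a bound valid at all points of a dense open subset of $T$ at which $\sigma$ has infinite order. If $\sigma$ has finite order at the generic point of $T$, there are no such points. Otherwise, apply the proof of Theorem~\ref{thm:main} to the generic point, over an algebraic closure $k_T$ of $\Qb(T)$.

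We obtain a finite forest and an integer $N$ such that every solution either has degree at most $N$, or comes from one of the vertices of type (D). Let $s$ be the number of these vertices. The integer $N$ is determined by finitely many data: the curves and maps of the forest, the exceptional points, the auxiliary objects and weights at the other terminal vertices, and the polynomials $G$ used in Lemma~\ref{lem:height}. Regard each curve as the generic fibre of a fibred surface over $k_T$. Then all these data are defined over a finitely generated $\Qb$-algebra $R\subset k_T$, such that $\Spec R$ dominates $T$.

The properties that we used are constructible on $\Spec R$ (see \cite[\S9]{EGA}). They are smoothness and relative minimality; the decompositions of the surfaces and of their geometric generic fibres into irreducible components; and the values of finitely many genera, degrees, ramification indices, Chern numbers and heights. After localizing $R$, they are preserved by every specialization $R\to k$. Lemmas~\ref{lem:AD} and~\ref{lem:E} apply to the specialized data whenever $\sigma$ still has infinite order. So the same integers $N$ and $s$ work at all such points of a dense open subset $U$ of $T$ contained in the image of $\Spec R$.

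The solutions of degree at most $N$ are the fibres of a constructible set over $U$, and the finite fibres have bounded cardinality. A vertex of type (D) has at most two solutions, or else it yields infinitely many solutions of \eqref{eq:main}. So when \eqref{eq:main} has finitely many solutions, at most $2s$ of them have degree greater than $N$. This gives the required bound on $U$. The last assertion follows from Remark~\ref{rem:structure}.
\end{proof}

\end{document}
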